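# Learning from Counterexamples: A Short Proof for Predicting Solutions to Unknown Linear Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of predicting the solution to a linear program (LP) whose objective is known and whose feasible region is a hidden polytope, cut each day by one announced halfspace. Jabbari, Rogers, Roth and Wu showed that an efficient learner can do this with $O(|E|N\log d)$ mistakes, where $|E|$ is the number of edges of the polytope, $N$ is the precision of its vertices, and $d$ is the dimension. We give a short, self-contained proof of their theorem. Our learner keeps a set that stands in for the polytope and always optimizes over it. Every mistake exposes a point that this set misclassifies, so it remains only to learn line segments from counterexamples. The proof gives a bound of $(2N+5)|E|$ mistakes and needs no non-degeneracy assumptions.

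## 1 Introduction

We study a learner who watches a rational agent and tries to anticipate her decisions. The agent's objective $c\in\mathbb R^d$ is public, but her resources are described by a polytope $P=\{x\mid Ax\le b\}$ that the learner cannot see. On day $t$ one further constraint $H^{(t)}=\{x\mid p^{(t)}\cdot x\le q^{(t)}\}$ is announced, for instance a budget at that day's prices. The agent then chooses

$$x^{(t)}=\arg\max_x\ c\cdot x\qquad\text{such that } x\in P\ \text{ and }\ x\in H^{(t)}. \tag{1}$$

The learner must name $x^{(t)}$ exactly before seeing it.

Jabbari et al. [7] introduced this task as the *Known Objective Problem*. Their main theorem [7, Theorem 1] gives a learner, `LearnEdge`, with $O(|E|N\log d)$ mistakes and $\mathrm{poly}(m,d,|E|)$ running time per day, where $m$ is the number of rows of $A$. It has four prediction rules and four update rules. Its analysis takes ten lemmas, several of which track how the two sets of rules interact. Our aim is to remove this case analysis.

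### 1.1 Our Results

**A Simpler Proof.** Suppose the learner picks any compact set $K$ and solves (1) with $K$ in place of $P$. On a mistaken day, either $K$ omitted the true solution, or it contained the true solution and the prediction was infeasible. The learner can tell which by testing whether $x^{(t)}\in K$. In both cases it obtains a point on which $K$ and $P$ disagree.

After this observation, the update rules and the mistake count never refer to the objective or to the day's constraint. One prediction rule suffices. There is no special treatment of the optimum over $P$, of ties, or of edges lying in the day's hyperplane. The feasible, infeasible and questionable regions of [7] are replaced by a guess and a step size for each end of an edge.

**The Guarantee.** The resulting learner, `LearnRays`, makes at most $(2N+5)|E|$ mistakes and performs $O(d|E|^2)$ arithmetic operations per day. It does not need to know $N$, and it dispenses with both non-degeneracy assumptions of [7].

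Two supplements are not needed for this result. Appendix B treats vertices with arbitrary rational coordinates. Appendix C shows that the same argument proves the bound for `LearnEdge` itself, once two details of its description are made precise.

### 1.2 Related Work

Beigman and Vohra [4] began the study of learning from revealed preferences. Zadimoghaddam and Roth [12] gave efficient algorithms for linear utilities, and Amin et al. [1] gave mistake bounds. There the objective is hidden and the constraints are known, as they are in online inverse optimization [3, 8]. Tan et al. [11] fit unknown constraints as well, using gradient methods.

The closest work is that of Jabbari et al. [7], and we know of no other proof of their theorem. We take from them the plan of recognizing an edge from three collinear solutions and locating its ends by bisection. Lemmas 2 and 3 below are theirs, and we reprove them without non-degeneracy. One of their four prediction rules already optimizes over an estimated feasible set. Our contribution is to show that this rule alone suffices when it is applied to the whole halfspace and the update is chosen by a membership test.

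Learning from counterexamples is the equivalence query model of Angluin [2], whose connection to mistake bounds is due to Littlestone [9]. Bshouty et al. [5] and Goldberg and Kwek [6] study exact learning of geometric concepts of bounded precision from queries. Our search with halving steps is the standard method of successive approximation.

## 2 Model and Preliminaries

A *polytope* $P\subseteq\mathbb R^d$ is a bounded intersection of finitely many halfspaces. A *face* of $P$ is the set of maximizers over $P$ of some linear function. Faces of dimension zero and one are *vertices* and *edges*, and $E$ denotes the set of edges. We assume that $P$ has more than one point, since otherwise a single mistake reveals it.

We use three textbook facts: every point of $P$ lies in the relative interior of a face, every vertex lies on an edge, and the endpoints of an edge are vertices.

On day $t=1,2,\dots$ the learner sees $H^{(t)}$, announces $\hat x^{(t)}$, and then sees the solution $x^{(t)}$ of (1). Running time is counted in arithmetic operations and comparisons.

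**Definition 1.** A learner has *mistake bound* $M$ if $\hat x^{(t)}\ne x^{(t)}$ on at most $M$ days, for every sequence of halfspaces, even one chosen adaptively.

As in [7], the point to be predicted must be well defined.

**Assumption 1.** On every day, the LP (1) has exactly one optimal solution.

## 3 The Known Objective Problem

We keep the scaling and precision assumptions of [7] and make no others.

**Assumption 2.** $P\subseteq[-1,1]^d$.

**Assumption 3.** The vertices of $P$ have $N$ bits of precision, that is, their coordinates are integer multiples of $2^{-N}$.

Section 3.1 describes the learner and Section 3.2 counts its mistakes. The proofs for both are in Appendix A.

### 3.1 `LearnRays` Algorithm

**Theorem 1.** *Under Assumptions 1–3, `LearnRays` makes at most $(2N+5)|E|$ mistakes in the Known Objective Problem, and its running time is $O(d|E|^2)$ per day.*

The learner stores some points and rays, which determine its hypothesis $K$. We explain the three components of Algorithm 1 in turn.

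> **Algorithm 1** (`LearnRays`)
>
> Start with no stored points and no stored rays. On each day $t$:
>
> 1. **Predict** a maximizer $\hat x^{(t)}$ of $c\cdot x$ over $K\cap H^{(t)}$, with $K$ as in (2). If this set is empty, predict $0$.
> 2. **Update**, if $\hat x^{(t)}\neq x^{(t)}$, by the first of U.1–U.3 that applies.

**Prediction Information.** Only the edges of $P$ matter, and three solutions on a line identify one of them.

**Lemma 2.** *Every solution $x^{(t)}$ lies on an edge of $P$.*

**Lemma 3.** *If a line $\ell$ contains three distinct points that each lie on some edge of $P$, then $\ell\cap P$ is an edge of $P$.*

The learner cuts such a line at an observed solution into two opposite closed rays, so that each ray has one endpoint to be found. Consider a ray $R=\{y+\lambda u\mid\lambda\ge0\}$, and let $i$ be the first index with $u_i\neq0$. The *height* $h_R(x)=\mathrm{sign}(u_i)\,x_i$ is strictly increasing along $R$. The learner stores the following.

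- **I.1 (Points)** A set $X$ of observed solutions.
- **I.2 (Rays)** A collection of rays. Each ray $R$ carries a *guess* $g_R$ for the height at which it leaves $P$, and a *step* $s_R$.

Its hypothesis is the compact set

$$K=X\cup\bigcup_R S_R,\qquad\text{where } S_R=\{x\in R\mid h_R(x)\le g_R\}. \tag{2}$$

Each $S_R$ is a segment, a point, or empty.

**Prediction Rule.** The learner solves the day's problem as though $K$ were $P$. The next lemma turns each of its mistakes into a counterexample.

**Lemma 4.** *Let $K$ be any compact set, and let $\hat x^{(t)}$ maximize $c\cdot x$ over $K\cap H^{(t)}$ whenever this set is nonempty. If $\hat x^{(t)}\ne x^{(t)}$ and $x^{(t)}\in K$, then $\hat x^{(t)}\in K\setminus P$.*

**Update Rules.** After a mistake, the learner shortens a segment, lengthens a segment, or records something new.

- **U.1** If $x^{(t)}\in K$, choose a stored ray $R$ with $\hat x^{(t)}\in S_R$. Subtract $s_R$ from $g_R$, then halve $s_R$.
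- **U.2** Otherwise, if $x^{(t)}$ lies on a stored ray, choose one such ray $R$. Add $s_R$ to $g_R$, then halve $s_R$.
- **U.3** Otherwise, check whether $x^{(t)}$ lies on a line through two points of $X$. If so, choose one such line and store its two rays starting at $x^{(t)}$, each with guess $0$ and step $1$. If not, add $x^{(t)}$ to $X$.

The ray required in U.1 exists, because $\hat x^{(t)}\in K\setminus P$ by Lemma 4, whereas $X\subseteq P$.

### 3.2 Analysis of `LearnRays`

Each mistake triggers exactly one update, so it suffices to count updates.

**Lemma 5.** *Rule U.3 is used at most $3|E|$ times. It stores at most $2|E|$ points and at most $2|E|$ rays, and the line of each stored ray meets $P$ in an edge.*

**Lemma 6.** *Rules U.1 and U.2 together are applied to any one ray at most $N+1$ times.*

The total is at most $3|E|+2|E|(N+1)=(2N+5)|E|$, which is the mistake bound of Theorem 1. No step of the argument compares the objectives of two different days. The theorem therefore also holds if the objective changes daily and is announced along with $H^{(t)}$.

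## A Missing Proofs from Section 3

### A.1 Section 3.1

**Proof of Lemma 2.** Let $F$ be the face of $P$ with $x^{(t)}$ in its relative interior. If $\dim F\ge2$, there is a direction $u\ne0$ parallel to $F$ with $p^{(t)}\cdot u=0$, and we may choose its sign so that $c\cdot u\ge0$. For small $\varepsilon>0$, the point $x^{(t)}+\varepsilon u$ is then a second optimal solution of (1), contrary to Assumption 1. So $F$ is an edge or a vertex. ∎

**Proof of Lemma 3.** Let $e$ be an edge containing the middle one of the three points, and take a linear function whose set of maximizers over $P$ is $e$. On the segment $\ell\cap P$ this function is maximal at an interior point, so it is constant there. Hence $\ell\cap P\subseteq e$. The segment $e$ now has two points on $\ell$, so $e\subseteq\ell\cap P$. ∎

**Proof of Lemma 4.** Since $x^{(t)}\in K\cap H^{(t)}$, we have $\hat x^{(t)}\in K\cap H^{(t)}$ and $c\cdot\hat x^{(t)}\ge c\cdot x^{(t)}$. If $\hat x^{(t)}$ were in $P$, it would be a second optimal solution of (1). ∎

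### A.2 Section 3.2

**Proof of Lemma 5.** When U.3 is used, $x^{(t)}$ is not in $X$ and is on no stored ray. By construction, no three points of $X$ are collinear. They all lie on edges by Lemma 2, so $|X|\le2|E|$.

A line chosen in U.3 contains three distinct solutions, so it meets $P$ in an edge by Lemmas 2 and 3. It is never chosen again, because its two rays cover it. So at most $|E|$ lines are chosen. Each use of U.3 adds one point or one line. ∎

**Proof of Lemma 6.** Fix a stored ray $R$ and drop the subscript. The ray starts in $P$ and its line meets $P$ in an edge. Hence

$$R\cap P=\{x\in R\mid h(x)\le\beta\},$$

where $\beta$ is the height of a vertex of $P$. By Assumptions 2 and 3, $|\beta|\le1$ and $\beta\in2^{-N}\mathbb Z$.

In U.1 we have $\hat x^{(t)}\in S\setminus P$, so $\beta<h(\hat x^{(t)})\le g$. In U.2 we have $x^{(t)}\in (R\cap P)\setminus S$, so $g<h(x^{(t)})\le\beta$. Thus the guess is updated only when $g\neq\beta$, and it always moves in the direction of $\beta$.

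Let $g_k$ be the guess after $k$ updates, when the step is $2^{-k}$. We claim that

$$g_k\in2^{1-k}\mathbb Z\qquad\text{and}\qquad|g_k-\beta|<2^{1-k}. \tag{3}$$

This holds for $g_0=0$. If it holds for $g_k$ and another update occurs, then $g_{k+1}=g_k\pm2^{-k}\in2^{-k}\mathbb Z$. Moreover, since $0<|g_k-\beta|<2^{1-k}$,

$$|g_{k+1}-\beta|=\bigl|\,|g_k-\beta|-2^{-k}\bigr|<2^{-k}.$$

This proves (3). At $k=N+1$, the numbers $g_k$ and $\beta$ are multiples of $2^{-N}$ that differ by less than $2^{-N}$. They are therefore equal, and no further update occurs. ∎

**Proof of Theorem 1.** Section 3.2 derived the mistake bound from Lemmas 5 and 6. For the running time, $K$ consists of at most $4|E|$ points and segments by Lemma 5. Optimizing over one of them within $H^{(t)}$ is an LP in at most one variable and costs $O(d)$ operations. Testing whether a point lies on a segment, ray or line also costs $O(d)$. So the prediction, U.1 and U.2 cost $O(d|E|)$, and checking all pairs in U.3 costs $O(d|E|^2)$. ∎

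The only numbers stored are coordinates of observed solutions, their differences, and guesses and steps of $N+O(1)$ bits. On rational inputs the learner thus also runs in polynomial time in the bit model.

## B Vertices with Rational Coordinates

If precision is imposed on the constraints of $P$ instead of its vertices, the vertex coordinates are fractions whose denominators need not be powers of two. One rounding step per ray handles this case.

**Theorem 7.** *Replace Assumption 3 by the assumption that every vertex coordinate is a fraction with denominator at most $2^N$, where $N$ is known. Then there is a learner with mistake bound $(4N+7)|E|$ and running time $O(d|E|^2)+\mathrm{poly}(N)$ per day.*

**Proof.** We use a standard fact about continued fractions [10, Corollary 6.3a]. Given a rational $\alpha$ and an integer $M\ge1$, at most one fraction with denominator at most $M$ is at distance less than $1/(2M^2)$ from $\alpha$. If it exists, it can be found in polynomial time.

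Run `LearnRays`. The proof of (3) did not use Assumption 3, so a ray that has been updated $2N+2$ times satisfies $|g-\beta|<2^{-2N-1}$. At that point, compute $\beta$ using $\alpha=g$ and $M=2^N$, and set $g=\beta$. The ray is never updated again, so there are at most $3|E|+2|E|(2N+2)$ mistakes. ∎

## C The Bound for `LearnEdge`

The theorem in [7] is stated for a particular learner, so we also derive it from Lemmas 2–4. Let $L^{(t)}$ be the boundary hyperplane of $H^{(t)}$. Here we adopt the assumption of [7] that each vertex of $P\cap H^{(t)}$ makes exactly $d$ constraints tight. Then $L^{(t)}$ contains no edge of $P$, since an endpoint of such an edge would make at least $d+1$ constraints tight.

`LearnEdge` keeps the set $X$ of solutions from all mistaken days, and every line through three of them. On each line it marks the convex hull of its points of $X$ as feasible. It marks two half-lines as infeasible, initially the parts outside $[-1,1]^d$. We call the two intervals in between *gaps*. Let $K$ be the union of $X$ and the segments joining the midpoints of the two gaps on each line.

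We need only the following features of its rules.

- After a mistake with $x^{(t)}\notin L^{(t)}$, it records $x^{(t)}$ as the optimum $x^*$ over $P$. Thereafter it predicts $x^*$ whenever $x^*\in H^{(t)}$.
- On other days, if $K\cap L^{(t)}$ contains a point of $P$, it predicts a best point of $K\cap L^{(t)}$.
- It marks a prediction as infeasible, along with the part of its line beyond it, only after a mistake in which that prediction is in $H^{(t)}$ and is at least as good as $x^{(t)}$. Such marks are correct by Assumption 1.

We make two details precise. First, after every mistake with $x^{(t)}\in K\cap L^{(t)}$, the marking is performed on a learned line whose segment contains the prediction. The wording in [7] omits this when the two objective values tie or when $x^{(t)}\in X$ lies on no learned line, and the learner could then stall. Second, a gap shorter than $2^{-N}$ is closed at the unique point of $2^{-N}\mathbb Z^d$ in its closure. This is correct because the closure of a gap always contains the corresponding endpoint of the edge.

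**Theorem 8.** *With these conventions, `LearnEdge` makes $O(|E|(N+\log d))$ mistakes and can be run in time $\mathrm{poly}(d,|E|)$ per day, counting a rounding as one operation.*

**Proof.** If $x^{(t)}\notin L^{(t)}$, then $x^{(t)}$ is a strict local maximum over $P$, so it is the unique optimum $x^*$. This causes at most one mistake, and predicting $x^*$ when $x^*\in H^{(t)}$ is never wrong. Every other mistake has $x^{(t)}\in L^{(t)}$ and falls into one of three cases.

1. $x^{(t)}\in K$. Lemma 4, applied to $K\cap L^{(t)}$, gives $\hat x^{(t)}\in K\setminus P$. So $\hat x^{(t)}$ is in the inner half of a gap, and marking it removes at least half of that gap.
2. $x^{(t)}\notin K$ lies on a learned line. Then it is in the outer half of a gap, and adding it to $X$ removes at least half of that gap.
3. $x^{(t)}\notin K$ lies on no learned line. Then it is a new point on an edge that so far contains at most two points of $X$. This happens at most $3|E|$ times.

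By Lemmas 2 and 3 there are at most $2|E|$ gaps. Each has initial length at most $2\sqrt d$, so it is closed after $O(N+\log d)$ halvings. This gives the mistake bound.

A point of $X$ in the interior of a feasible interval lies on no other edge, so it can be discarded without affecting any prediction. At most two points per edge remain. Every rule then inspects only $O(|E|)$ points and lines, or pairs of these, which gives the running time. ∎
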